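\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\renewcommand{\SS}{\mathbb{S}}
\newcommand{\bdy}{\partial}
\renewcommand{\setminus}{{\smallsetminus}}
\newcommand{\from}{\colon\thinspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\theoremname}{Theorem}
\newtheorem*{namedtheorem}{\theoremname}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\refthm}[1]{Theorem~\ref{Thm:#1}}
\newcommand{\reflem}[1]{Lemma~\ref{Lem:#1}}
\newcommand{\refprop}[1]{Proposition~\ref{Prop:#1}}
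\newcommand{\refsec}[1]{Section~\ref{Sec:#1}}

\title[Hyperbolicity of rod complements by fibring]{Hyperbolicity of rod complements \\ by fibring the 3-torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K32 (primary); 57K10, 57K20 (secondary).}

\begin{document}

\begin{abstract}
Hui and Purcell proved that the complement of the three standard rods and a fourth rod in the $3$-torus is hyperbolic exactly when the fourth rod is parallel to none of the others. We give a short proof. Every rod complement fibres over the circle, and two computations in homology show that in this case the monodromy is neither periodic nor reducible. One more computation recovers Hui's sufficient condition for the hyperbolicity of an arbitrary rod complement.
\end{abstract}

\maketitle

\section{Introduction}

Crystallographers describe many crystals by replacing chains of atoms with straight cylinders, called rods~\cite{OKeeffeAndersson, OKeeffeEtAl}. Dividing by a lattice of translations turns the axes of the rods into disjoint closed geodesics in the $3$-torus $\TT^3$. If the complement of this link is hyperbolic, then its geometry supplies invariants of the packing.

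Hui and Purcell introduced this point of view in~\cite{HuiPurcell}. Their main theorem, \cite[Theorem~5.1]{HuiPurcell}, concerns the links formed by adding one rod to the three standard rods $R_x$, $R_y$, $R_z$, which run in the coordinate directions. In this paper we give a simpler proof of it.

\begin{named}{\refthm{Main}}
Let $R\subset\TT^3$ be a rod disjoint from the standard rods, with direction $(a,b,c)\in\ZZ^3$, where $\gcd(a,b,c)=1$. There is a complete hyperbolic structure on $\TT^3\setminus(R_x\cup R_y\cup R_z\cup R)$ if and only if $(a,b,c)$ is none of $(\pm1,0,0)$, $(0,\pm1,0)$, $(0,0,\pm1)$.
\end{named}

The original proof moves the link to $\SS^3$ by way of the Borromean rings, and excludes essential spheres, discs, tori and annuli in turn, in order to apply Thurston's hyperbolisation theorem~\cite{Thurston:Kleinian}. Hui~\cite{Hui} later excluded the same four kinds of surface directly in $\TT^3$, and so classified all hyperbolic rod complements. In both proofs, the delicate step is to control how a torus can be knotted around the rods.

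Here we slice $\TT^3$ by parallel tori transverse to every rod. The complement becomes a bundle over the circle, and the fibred case of Thurston's theorem, together with the Nielsen--Thurston classification, reduces the problem to excluding periodic curves on a $2$-torus. There are only two kinds of curve. A non-separating one would force the directions of the rods into a plane. One that bounds a disc with at least two punctures would force two rods to be parallel. No question of knotting arises, and spheres, discs and annuli in the complement need no separate treatment.

This argument applies unchanged to any number of pairwise non-parallel rods whose directions span $\RR^3$. With one further step it gives the harder direction of Hui's classification~\cite[Theorem~3.1]{Hui}.

\begin{named}{\refthm{Parallel}}
Let $L$ be a rod packing whose directions span $\RR^3$. If no two of its rods are linearly isotopic in the complement of the others, then $\TT^3\setminus L$ has a complete hyperbolic structure of finite volume.
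\end{named}

The closest precedent for the method is in surface dynamics. Llibre and MacKay~\cite{LlibreMacKay} used the Nielsen--Thurston classification to show that a torus homeomorphism isotopic to the identity has pseudo-Anosov isotopy class relative to suitable periodic orbits with non-collinear rotation vectors. The direction of a rod plays the part of a rotation vector, and Lemmas~\ref{Lem:Curve} and~\ref{Lem:Disc} are a homological form of their idea, proved here from scratch. Our contribution is its application to rods, and the extra step for parallel rods. Two ingredients also have counterparts in the earlier proofs: a flat torus must meet one of three independent rods \cite[proof of Proposition~3.8]{Hui}, and a rod cannot wind more than once around a solid torus \cite[proof of Lemma~5.8]{HuiPurcell}. For the volumes of rod complements, which we do not consider, see Do, Hui and Purcell~\cite{DoHuiPurcell} and Rodr\'{\i}guez-Migueles~\cite{RodriguezMigueles}.

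\subsection{Organization}
\refsec{Prelim} states Thurston's theorem and constructs the fibration. \refthm{Main} is proved in \refsec{Main}. \refsec{Parallel}, which is not needed for that proof, establishes \refthm{Parallel}.

\section{Preliminaries}\label{Sec:Prelim}

Write $\SS^1=\RR/\ZZ$ and $\TT^3=\RR^3/\ZZ^3$, and identify $\pi_1(\TT^3)$ and $H_1(\TT^3)$ with $\ZZ^3$. An integer vector is \emph{primitive} if its entries have greatest common divisor $1$.

\begin{definition}
A \emph{rod} is the image in $\TT^3$ of a line $p+\RR v$, where $v\in\ZZ^3$ is primitive. It is an embedded circle with homology class $\pm v$, and we call $v$ its \emph{direction}. Two rods are \emph{parallel} if their directions agree up to sign. A \emph{rod packing} is a non-empty finite union of disjoint rods. The \emph{standard rods} $R_x$, $R_y$, $R_z$ are the images of
\[
(0,\tfrac12,0)+\RR(1,0,0),\qquad (\tfrac12,0,\tfrac12)+\RR(0,1,0),\qquad \RR(0,0,1).
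\]
\end{definition}

Suppose a map from a torus to $\TT^3$ sends a basis of first homology to $\alpha,\beta\in\ZZ^3$. The map is homotopic to a linear one, so its algebraic intersection number with a rod of direction $v$ is $\pm\det(\alpha,\beta,v)$. Thus, if its image misses that rod, then
\begin{equation}\label{Eqn:Det}
\det(\alpha,\beta,v)=0.
\end{equation}

\subsection{Fibrations over the circle}
The \emph{mapping torus} of a homeomorphism $f\from F\to F$ is the quotient of $F\times[0,1]$ by $(p,1)\sim(f(p),0)$. It projects to $\SS^1$. Increasing the second coordinate at unit speed defines a flow on it, whose time-one map on $F=F\times\{0\}$ is $f$.

\begin{theorem}[Thurston]\label{Thm:Thurston}
Let $F$ be a torus, $P\subset F$ a non-empty finite set, and $f$ an orientation-preserving homeomorphism of $F$ with $f(P)=P$. Suppose the mapping torus of $f|_{F\setminus P}$ has no complete hyperbolic structure of finite volume. Then, after an isotopy relative to $P$, either
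\begin{enumerate}
\item[(i)] $f$ has finite order, or
\item[(ii)] $f$ permutes a non-empty finite family of disjoint simple closed curves in $F\setminus P$, none of which bounds a disc in $F$ containing fewer than two points of $P$.
\end{enumerate}
\end{theorem}

This combines two standard results, valid for all finite-type orientable surfaces of negative Euler characteristic. A mapping class is periodic, reducible or pseudo-Anosov (\cite{Thurston:Surfaces}, \cite[Chapter~13]{FarbMargalit}), and in the last case its mapping torus is hyperbolic of finite volume (\cite[Theorem~0.1 and \S5]{Thurston:Fibred}; see also~\cite{Otal}). These are the only substantial results that we quote.

\begin{lemma}\label{Lem:Fibre}
Let $L$ be a rod packing. There is a linear map $\theta\from\TT^3\to\SS^1$ whose fibre $F=\theta^{-1}(0)$ is a torus meeting $L$ in a non-empty finite set $P$, with the following property. The $3$-torus is the mapping torus, with projection $\theta$, of an orientation-preserving homeomorphism $f$ of $(F,P)$, and the rods are the flow orbits through $P$.
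\end{lemma}

\begin{proof}
Choose an integer $N$ such that $aN^2+bN+c\neq0$ for the direction $(a,b,c)$ of each rod; each rod excludes at most two values. Set
\[ \theta(x,y,z)=N^2x+Ny+z. \]
Then $(x,y,\theta)$ are coordinates on $\TT^3$, so the fibres of $\theta$ are tori, and they are transverse to every rod.

Take the constant vector field $v/d\theta(v)$ near each rod of direction $v$, and the field $(0,0,1)$ on $\TT^3\setminus L$. A partition of unity combines these into a field $X$ that is tangent to $L$ and satisfies $d\theta(X)=1$. The flow of $X$ identifies $\TT^3$ with the mapping torus of its time-one map $f\from F\to F$, and each rod is an orbit. The map $f$ preserves orientation because $\TT^3$ is orientable.
\end{proof}

The lemma remains true when $f$ is changed by an isotopy $f_t$ relative to $P$, since $(p,t)\mapsto(f_t^{-1}f_0(p),t)$ identifies the two mapping tori and fixes $P\times[0,1]$.

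\section{Adding a rod to the standard rods}\label{Sec:Main}

We now prove the theorem of Hui and Purcell.

\begin{theorem}\label{Thm:Main}
Let $R\subset\TT^3$ be a rod disjoint from the standard rods, with direction $(a,b,c)\in\ZZ^3$, where $\gcd(a,b,c)=1$. There is a complete hyperbolic structure on $\TT^3\setminus(R_x\cup R_y\cup R_z\cup R)$ if and only if $(a,b,c)$ is none of $(\pm1,0,0)$, $(0,\pm1,0)$, $(0,0,\pm1)$.
\end{theorem}

We begin with the excluded directions. The obstruction is the annulus of \cite[Proposition~5.2]{HuiPurcell}, which we detect in the fundamental group.

\begin{proposition}\label{Prop:NotHyperbolic}
If $R$ is parallel to a standard rod, then there is no complete hyperbolic structure on $M=\TT^3\setminus(R_x\cup R_y\cup R_z\cup R)$.
\end{proposition}

\begin{proof}
We use only the directions and disjointness of the rods, so we may assume $R$ is parallel to $R_z$. Project to the first two coordinates. The images of $R_x$ and $R_y$ cut $\TT^2$ into an open square $Q$, which we identify with one of its lifts to $\RR^2$. The rods $R_z$ and $R$ project to distinct points $p,q\in Q$. Hence $M$ contains $Y\times\SS^1$, where $Y=Q\setminus\{p,q\}$.

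The rank-two free group $\pi_1(Y)$ injects into $\pi_1(M)$. Indeed, a null-homotopy in $M$ of a loop in $Y$ lifts to $\RR^3$ and projects to one in $\RR^2\setminus\{p,q\}$, and the inclusion of $Y$ in that space is a homotopy equivalence. The $\SS^1$ factor commutes with this free group, and it has infinite order in $\pi_1(M)$ because it does in $\pi_1(\TT^3)$. But in $\mathrm{PSL}(2,\mathbb{C})$ every element of infinite order has abelian centraliser. So $\pi_1(M)$ does not embed in $\mathrm{PSL}(2,\mathbb{C})$, and the orientable manifold $M$ is not hyperbolic.
\end{proof}

In the next two lemmas, $L$ is any rod packing, and $\theta$, $F$, $P$, $f$ satisfy the conclusion of \reflem{Fibre}. We orient the rods by the flow.

\subsection{Non-existence of periodic non-separating curves}

\begin{lemma}\label{Lem:Curve}
Suppose the directions of the rods span $\RR^3$. If a simple closed curve $\gamma\subset F\setminus P$ satisfies $f^m(\gamma)=\gamma$ for some $m\geq1$, then $\gamma$ bounds a disc in $F$.
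\end{lemma}

\begin{proof}
Otherwise $\gamma$ is non-separating in the torus $F$, so its class $\alpha\in H_1(F)\subset\ZZ^3$ is non-zero. After doubling $m$, we may assume $f^m$ preserves the orientation of $\gamma$. Flowing $\gamma$ for time $m$ then gives a map of a torus into $\TT^3\setminus L$. A homology basis for this torus consists of $\gamma$ and a loop that follows the flow for time $m$ and closes up along $\gamma$. Let $\beta\in\ZZ^3$ be the class of that loop. Since $\theta_*(\alpha)=0$ and $\theta_*(\beta)=m$, the vectors $\alpha$ and $\beta$ are linearly independent. By~\eqref{Eqn:Det}, the direction of every rod lies in the plane they span, a contradiction.
\end{proof}

\subsection{Periodic discs}

\begin{lemma}\label{Lem:Disc}
Suppose $f$ permutes a finite family of disjoint simple closed curves in $F\setminus P$, one of which bounds a disc $D\subset F$. Then $D$ sweeps out a solid torus $V$ under the flow. Every rod that meets $V$ lies in $V$, meets $D$ exactly once, and is homologous in $V$ to the core.
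\end{lemma}

\begin{proof}
Let $m\geq1$ be least with $f^m(\bdy D)=\bdy D$. A curve on a torus bounds at most one disc, so $f^m(D)=D$. The discs $D,f(D),\dots,f^{m-1}(D)$ have disjoint boundaries, so any two are disjoint or nested. They cannot be nested, as $f^j(D)\subsetneq D$ would give $D=f^{jm}(D)\subsetneq D$. Hence $D$ sweeps out an embedded, flow-invariant solid torus $V$ with meridian disc $D$.

A rod that meets $V$ is a closed orbit in $V$. It crosses $D$ some number $k\geq1$ of times, always in the same direction, so it is homologous in $V$ to $k$ times the core. Its class in $\ZZ^3$ is primitive, so $k=1$.
\end{proof}

\subsection{Hyperbolic rod complements}

\begin{proposition}\label{Prop:Dichotomy}
Let $L$ be a rod packing whose directions span $\RR^3$, and suppose $\TT^3\setminus L$ has no complete hyperbolic structure of finite volume. Then there is a solid torus $V\subset\TT^3$ containing at least two rods, such that every rod meeting $V$ lies in $V$ and is homologous there to the core. In particular, two of the rods are parallel.
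\end{proposition}

\begin{proof}
By \reflem{Fibre}, $\TT^3\setminus L$ is the mapping torus of $f|_{F\setminus P}$, so we may assume $f$ satisfies (i) or (ii) of \refthm{Thurston}. In case (i), a power of $f$ preserves every curve, contrary to \reflem{Curve}. In case (ii), take any curve of the family. By \reflem{Curve} it bounds a disc $D$, which must contain at least two points of $P$. \reflem{Disc} provides $V$, and shows that these points lie on distinct rods.
\end{proof}

\begin{proof}[Proof of \refthm{Main}]
Since $(a,b,c)$ is primitive, it is one of the six listed vectors exactly when $R$ is parallel to a standard rod. In that case \refprop{NotHyperbolic} applies. Otherwise no two of the four rods are parallel, and their directions span $\RR^3$, so the complement is hyperbolic by \refprop{Dichotomy}.
\end{proof}

\begin{remark}
Each of the cubic packings $\Gamma$, $^+\Omega$ and $^+\Sigma$ of~\cite{OKeeffeEtAl} has one rod parallel to each of the four long diagonals of the cube. Their hyperbolicity, verified by computer in \cite[Theorem~3.1]{HuiPurcell}, therefore also follows from \refprop{Dichotomy}.
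\end{remark}

\section{Packings with parallel rods}\label{Sec:Parallel}

A packing with parallel rods may still be hyperbolic, if other rods pass between them. Following Hui~\cite{Hui}, call distinct rods $R$ and $R'$ of a packing \emph{linearly isotopic in the complement of the others} if there is $u\in\RR^3$ such that $R+u=R'$ and no translate $R+tu$, $0\leq t\leq1$, meets a third rod.

\begin{theorem}\label{Thm:Parallel}
Let $L$ be a rod packing whose directions span $\RR^3$. If no two of its rods are linearly isotopic in the complement of the others, then $\TT^3\setminus L$ has a complete hyperbolic structure of finite volume.
\end{theorem}

\begin{proof}
Assume there is no such structure, and take $V$ from \refprop{Dichotomy}. The class of its core is primitive, so after applying an element of $\mathrm{GL}(3,\ZZ)$ we may take it to be $(0,0,1)$. Call a rod \emph{vertical} if it has this direction. Non-vertical rods miss $V$.

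In the cover $\RR^2\times\SS^1$ of $\TT^3$, the solid torus $V$ lifts homeomorphically to a solid torus $\widetilde V$, which contains lifts $\{p\}\times\SS^1$ and $\{q\}\times\SS^1$ of two different rods. These circles are homologous in $\widetilde V$, so a $2$-chain in $\widetilde V$ completes the flat annulus $A=[p,q]\times\SS^1$ to a $2$-cycle. As $H_2(\RR^2\times\SS^1)=0$, this cycle has intersection number zero with every properly embedded line.

Any lift $\ell$ of a non-vertical rod is such a line, and it misses $\widetilde V$. It projects bijectively to a straight line in $\RR^2\setminus\{p,q\}$, so it meets $A$ transversely and at most once. Therefore it misses $A$. Thus $A$ meets only lifts of vertical rods.

Let $r$ be the first point of $(p,q]$ for which $\{r\}\times\SS^1$ is a lift of a rod. If $p$ and $r$ correspond to different rods, then translation by $(r-p,0)$ is a linear isotopy between them in the complement of the others, contrary to hypothesis. If they correspond to the same rod, then $r-p$ is a non-zero integer vector, and $[p,r]\times\SS^1$ closes up to a torus in $\TT^3$ missing all non-vertical rods. By~\eqref{Eqn:Det}, every direction then lies in the plane spanned by $(r-p,0)$ and $(0,0,1)$, again contrary to hypothesis.
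\end{proof}

The two hypotheses are also necessary, as shown in \cite[Propositions~3.3 and~3.5]{Hui}.

\end{document}
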